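\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newenvironment{algorithmblock}[1]
  {\par\smallskip\noindent\textbf{#1.}\ }{\par\smallskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qc}{Q_{\mathrm{cand}}}
\newcommand{\EJR}{\mathrm{EJR{+}}}
\newcommand{\one}{\mathbf{1}}

\title{Learning Proportional Committees Requires Witnesses or Randomness}
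\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner seeks a committee of size $k$ that satisfies extended justified representation plus (EJR+) for a hidden approval profile. Each unsatisfactory proposal is rejected with an adversarially chosen violation. Connor (2026) showed that $O(k^2\log k)$ rejections suffice if the learner sees the violating voter group, and also, in expectation, if it sees only an omitted candidate but may randomize. Whether a polynomial bound is possible with neither resource was left open.

We prove that it is not. Every deterministic learner with candidate-only feedback can be forced to incur $2^{\Omega(\sqrt k/\log^6k)}$ rejections, where the previous lower bound was $\Omega(k^{3/2})$. The complexity of this problem is therefore $2^{k^{\Theta(1)}}$, which separates deterministic from randomized learning and candidate-only from full-witness feedback. Two new algorithms delimit the obstruction. With $m\le 2^{k^{0.49}}$ candidates, the deterministic complexity equals $m$ up to factors polynomial in $k$. If violating groups must exceed their quota by a factor $1+\eps$, it is quasi-polynomial in $k$ exactly when $1/\eps$ is at most polylogarithmic.
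\end{abstract}

\section{Introduction}

A committee election ordinarily starts by collecting a ballot from every voter. Connor~\cite{Connor} proposed a protocol that collects none in advance. A learner announces a committee of size $k$. If the committee is not proportional for the hidden approval profile, an oracle reports one violation of its choice, and the learner tries again. The cost is the number of rejected committees.

Our target is \emph{extended justified representation plus} (EJR+)~\cite{BP}. A violation consists of a candidate outside the committee and a group of its supporters who are numerous enough to deserve $\ell$ seats, although each of them approves fewer than $\ell$ winners. \emph{Full-witness feedback} discloses $\ell$, the candidate, and the group. \emph{Candidate-only feedback} discloses just the candidate, so nobody has to be identified as an objector.

Connor gave two learners that need $O(k^2\log k)$ rejections, however many voters and candidates there are. The first is deterministic and uses the witness group to decide which winner the returned candidate should replace. The second sees only the candidate and replaces a winner chosen at random. For a deterministic learner that sees only the candidate, the known bounds were $\Omega(k^{3/2})$ and $2^{O(k^2\log^2k)}$. This is by far the widest gap in~\cite{Connor}, which asks:

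\begin{center}
\emph{Can a deterministic learner reach EJR+ after $\mathrm{poly}(k)$ rejections\\ if it is told only the omitted candidate?}
\end{center}

There are reasons to expect a positive answer. The randomized learner is analyzed by an averaging argument of a kind that can often be derandomized. For the weaker axiom PJR+, neither witnesses nor randomness help at all~\cite{Connor}. We show that the answer is nevertheless negative, with no restriction on the learner's memory, running time, or choice of proposals.

\subsection{Our results}

Let $\Qc^{\EJR}(k)$ be the optimal worst-case number of rejections of a deterministic candidate-only learner. Our main result (Theorem~\ref{thm:lower}) gives
\[
\Qc^{\EJR}(k)\ \ge\ 2^{\Omega(\sqrt k/\log^6k)}.
\]
Together with Connor's upper bound, this shows that $\Qc^{\EJR}(k)=2^{k^{\Theta(1)}}$. The hard elections have at most $k$ voters. The bound also holds for ordinary EJR, and it implies that a randomized learner with polynomially many expected rejections needs $k^{1/2-o(1)}$ random bits.

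We then determine which features of the problem cause the difficulty. The first is a large candidate set. We give a deterministic learner with $O(k^3m)$ rejections for $m$ candidates, and the lower bound matches it up to $\mathrm{poly}(k)$ factors for all $m\le2^{k^{0.49}}$. The second is a nearly exact quota. If a violating group must be $1+\eps$ times larger, then $2^{O(\eps^{-2}\log^3k)}$ rejections suffice, and an exponent polynomial in $1/\eps$ is necessary. Table~\ref{tab:results} lists the bounds.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Target}&\textbf{Learner and feedback}&\textbf{Lower bound}&\textbf{Upper bound}\\
\midrule
EJR+&deterministic, full witness&$\Omega(k^{3/2})$ \cite{Connor}&$O(k^2\log k)$ \cite{Connor}\\
EJR+&randomized, candidate only&$k$ \cite{Connor}&$O(k^2\log k)$ \cite{Connor}\\
\midrule
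EJR+&deterministic, candidate only&$2^{\Omega(\sqrt k/\log^6k)}$ (Thm.~\ref{thm:lower})&$2^{O(k^2\log^2k)}$ \cite{Connor}\\
EJR+, $m\le2^{k^{0.49}}$&deterministic, candidate only&$\lfloor m/(k+1)\rfloor$ (Thm.~\ref{thm:lower})&$O(k^3m)$ (Thm.~\ref{thm:few})\\
$(1+\eps)$-EJR+&deterministic, candidate only&$2^{\Omega(\eps^{-1}/\log^6k)}$ (Thm.~\ref{thm:lower})&$2^{O(\eps^{-2}\log^3k)}$ (Thm.~\ref{thm:batch})\\
\bottomrule
\end{tabular}
\caption{Numbers of rejections for large $k$. The last lower bound assumes $k^{-1/2}\le\eps\le(\ln k)^{-8}$.}
\label{tab:results}
\end{table}

The lower bound must use the learner's determinism, since a randomized learner wins quickly. If the oracle always returns a new candidate, a deterministic learner's proposals form an acyclic graph that the adversary can inspect before choosing any ballot. The adversary then knows which candidates will be proposed together later. An entropy argument shows that, in \emph{every} graph of moderate size, this knowledge yields a small advantage at all vertices simultaneously. The advantage is fractional, and a randomized construction converts it into actual violations.

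\subsection{Related work}

The model and the question are due to Connor~\cite{Connor}, within the trial-and-error framework of Bei, Chen, and Zhang~\cite{BCZ}. That framework has also been applied to stable matching~\cite{EGK}. Connor's $\Omega(k^{3/2})$ bound already uses new candidates in every round, but it chooses their supporters online and lets their number grow steadily. We keep the new candidates and choose the supporters offline. Negative results for deterministic equivalence queries go back to Angluin~\cite{Angluin}, and randomized learners for such queries are studied in~\cite{BLMMN}.

EJR was introduced in~\cite{AzizEJR} and EJR+ in~\cite{BP}. Relaxing a group's quota by a factor is standard in work on approximate stability~\cite{JMW}. Our upper bounds build on local search for proportional approval voting~\cite{AzizPAV} and on Connor's averaging and branching arguments. We combine these with multiplicative weights~\cite{AHK} and small sample spaces~\cite{KM}.

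The combinatorial statement behind our lower bound has a relative in graph coloring. Brada\v{c} et al.~\cite{BFSSZ} show that a triangle-free $d$-degenerate graph needs exponentially many vertices to force $d+1$ colors. Martinsson~\cite{Mart} builds fractional colorings of triangle-free degenerate graphs by a random process along the degeneracy order. We also process such an order and save on the greedy bound, but our graphs may contain large cliques and our notion of coloring is different. We use neither result.

\section{The Model}

\subsection{Proportional representation}

An election has voters $N=[n]$, a set $C$ of $m\ge k$ candidates, and a profile $A=(A_i)_{i\in N}$ of ballots $A_i\subseteq C$. A \emph{committee} is a $k$-element subset of $C$.

\begin{definition}
Let $\eps\ge0$. An \emph{$\eps$-violation} of a committee $W$ is a triple $(\ell,c,S)$ with $\ell\in[k]$, $c\in C\setminus W$, and $S\subseteq N$, such that
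\[
|S|\ge(1+\eps)\,\ell\,\frac nk,\qquad\text{and}\qquad c\in A_i\ \text{ and }\ |A_i\cap W|<\ell\ \text{ for all }i\in S.
\]
A committee without an $\eps$-violation satisfies \emph{$(1+\eps)$-EJR+}. The case $\eps=0$ is EJR+.
\end{definition}

We write $H_r=\sum_{j=1}^r1/j$, with $H_0=0$. The \emph{PAV score} of $K\subseteq C$ is $\Phi(K)=\sum_{i\in N}H_{|A_i\cap K|}$. We abbreviate $(W\setminus\{d\})\cup\{c\}$ to $W-d+c$.

\subsection{Feedback and rejection complexity}

The learner knows $N$, $C$, $k$, and $\eps$. The profile is fixed and hidden. A deterministic learner chooses each proposal as a function of the earlier proposals and responses. A \emph{truthful candidate-only oracle} accepts a proposal exactly when it satisfies $(1+\eps)$-EJR+. Otherwise it returns the candidate of some $\eps$-violation, and its choice may depend on the history.

\begin{definition}
Let $\Qc^\eps(k;m)$ be the least $R$ such that, for every $n$, some deterministic learner incurs at most $R$ rejections against every profile on $m$ candidates and every truthful oracle. Put $\Qc^\eps(k)=\sup_m\Qc^\eps(k;m)$ and $\Qc^{\EJR}(k)=\Qc^0(k)$.
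\end{definition}

For $\eps=0$ this agrees with the definition in~\cite{Connor}.

\section{Predictable Proposals}

\subsection{Proposal graphs}

We first remove the interaction from the problem.

\begin{definition}
A \emph{proposal graph of length $T$} has vertex set $V=\{1-k,\dots,T\}$. Each $t\in[T]$ has a set $P_t\subseteq\{s\in V:s<t\}$ of exactly $k$ \emph{predecessors}. The vertices $t\le0$ are \emph{sources} and have $P_t=\varnothing$. An \emph{arc} is a pair $(s,t)$ with $s\in P_t$.

Given sets $Z_s\subseteq[n]$ for $s\in V$, put $u_t(i)=|\{s\in P_t:i\in Z_s\}|$. These sets form a \emph{realization with $n$ voters} if, for every $t\in[T]$, there is a nonempty $S_t\subseteq Z_t$ with $u_t(i)<|S_t|$ for all $i\in S_t$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $n\le k/(1+\eps)$ and $m\ge(k+1)T$. Suppose that every proposal graph of length $T$ has a realization with $n$ voters. Then, for every deterministic candidate-only learner, there is a profile under which its first $T$ proposals can all be answered with candidates of $\eps$-violations.
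\end{lemma}

\begin{proof}
Simulate the learner for $T$ rounds. Answer its proposal $W_t$ with a candidate
\[
c_t\notin W_1\cup\dots\cup W_t\cup\{c_1,\dots,c_{t-1}\},
\]
which exists because $m\ge(k+1)T$. Thus $c_s\in W_t$ implies $s<t$. Let $P_t$ be $\{s\in[T]:c_s\in W_t\}$, padded with sources to size $k$, and take a realization of this graph.

Let $c_t$ be approved exactly by $Z_t$, and let all other candidates be unapproved. Put $\ell=|S_t|\in[k]$. Every $i\in S_t$ approves $c_t\notin W_t$ and has $|A_i\cap W_t|\le u_t(i)<\ell$. Also $|S_t|\ge(1+\eps)\ell n/k$. Hence $(\ell,c_t,S_t)$ is an $\eps$-violation of $W_t$. Given these responses, the learner repeats its simulated proposals.
\end{proof}

\subsection{Heights and repulsion}

The following calculation is only motivation. Suppose that each voter approves each vertex independently with probability $\lambda/k$, where $1\ll\lambda\ll k$. Then $u_t$ has mean and variance close to $\lambda$, and
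\[
\E\Big[\frac{\lambda}{1+u_t}\Big]\approx1-\frac1\lambda+\frac{\Var(u_t)}{\lambda^2}\approx1 .
\]
Lemma~\ref{lem:packing} will produce a violation when the corresponding quantity slightly exceeds $1$. Independent approvals are therefore on the borderline.

The adversary has two ways to cross it. It can give $t$ more supporters than its predecessors, by placing $t$ at a greater \emph{height} $h_t$. It can also make supporters of a predecessor $s$ less likely to support $t$, with \emph{repulsion} $w_{st}$. Repulsion helps at $t$, but it lowers the variance in every later proposal that contains both $s$ and $t$. Its net effect at $t$ will be proportional to
\[
\pi_t:=\frac1k\sum_{s\in P_t}w_{st}-\frac2{k^2}\sum_{\substack{s,s'\in P_t\\ s<s'}}w_{ss'},
\]
where $w_{ss'}=0$ unless $(s,s')$ is an arc. If all $w_{st}$ lie in $[0,1]$, then $|\pi_t|\le1$. The next lemma shows that heights of logarithmic range, combined with repulsion, give an advantage everywhere.

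\begin{lemma}\label{lem:heights}
In every proposal graph there are numbers $h_t\in[0,\ln(20|V|)]$ on the vertices and $w_{st}\in[0,1]$ on the arcs such that, for every $t\in[T]$,
\begin{equation}\label{eq:advantage}
h_t-\frac1k\sum_{s\in P_t}h_s+\pi_t\ \ge\ \gamma:=\frac1{5\ln(10ek)} .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:advantage} is linear in $(h,w)$, which ranges over a box. By the minimax theorem, it suffices to fix a probability distribution $v$ on $[T]$ and find $(h,w)$ for which the $v$-average of the left side is at least $\gamma$.

Draw $t$ from $v$ and then $s$ uniformly from $P_t$. The arc $(s,t)$ has probability $p(s,t)=v_t/k$, and $s$ has distribution $v'_s=\frac1k\sum_{t:\,s\in P_t}v_t$. For each arc, put
\[
f(s,t)=\frac2{k^2}\sum_{r:\ s,t\in P_r}v_r .
\]
The average in question equals
\begin{equation}\label{eq:dual}
\E[h_t-h_s]+\sum_{\text{arcs }(s,t)}w_{st}\big(p(s,t)-f(s,t)\big).
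\end{equation}
Set $\beta=1/\ln(10ek)\le1$ and $\Delta=\E\ln(v'_s/v_t)$. We show that heights gain when $\Delta$ is large and repulsion gains when it is small.

\emph{Heights.} Let $\tilde v=\frac{19}{20}v'+\frac1{20|V|}$, a distribution on $V$, and put $h_x=\beta\ln(1/\tilde v_x)$ for $x\in V$. These values lie in the allowed range. Gibbs' inequality gives $\E\ln(1/\tilde v_t)\ge\E\ln(1/v_t)$. Since also $\tilde v_s\ge\frac{19}{20}v'_s$,
\begin{equation}\label{eq:heightgain}
\E[h_t-h_s]\ge\beta\Big(\Delta-\ln\frac{20}{19}\Big).
\end{equation}

\emph{Repulsion.} Put $w_{st}=1$ if $p(s,t)>f(s,t)$, and $w_{st}=0$ otherwise. The sum in \eqref{eq:dual} becomes $\E(1-f/p)^+$. For an arc of positive probability, define
\[
G=\frac1{kv'_s}\sum_{r>t:\ s\in P_r}v_r,
\qquad
R=\frac{v_t}{2v'_s\max\{G,1/20\}} .
\]
Every $r$ with $t\in P_r$ satisfies $r>t$. Hence $f(s,t)\le2v'_sG/k$, and so $f/p\le1/R$. Moreover $R\le10k$, because $v'_s\ge v_t/k$. For $1\le R\le10k$, the inequality $R\ge1+\ln R$ gives
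\[
1-\frac1R\ge\frac{\ln R}{1+\ln R}\ge\beta\ln R .
\]
For $R<1$ the right side is negative. In both cases, $(1-f/p)^+\ge\beta\ln R$.

Now condition on $s$. List the possible values of $t$ in decreasing order, and divide $[0,1]$ into consecutive intervals whose lengths are their conditional probabilities. Then $G$ is the left endpoint of the interval belonging to $t$. Consequently
\[
\E\ln\max\{G,1/20\}\le\int_0^1\ln\max\{x,1/20\}\,dx=-\frac{19}{20},
\]
and therefore
\[
\E(1-f/p)^+\ge\beta\,\E\ln R\ge\beta\Big(-\Delta-\ln2+\frac{19}{20}\Big).
\]
When we add \eqref{eq:heightgain}, the terms in $\Delta$ cancel. Thus \eqref{eq:dual} is at least $\beta\big(\frac{19}{20}-\ln2-\ln\frac{20}{19}\big)>\beta/5=\gamma$.
\end{proof}

\section{Stalled Progress}

An average advantage is not yet a violation, since a violation needs a single level $\ell$ that works for a whole group. We choose that level at random, in a way that preserves each voter's approval probability.

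\subsection{Random witness groups}

We use \emph{systematic sampling}~\cite{Madow}. Given probabilities $r_i$, lay out consecutive half-open intervals of these lengths and select those that meet $U+\mathbb Z$, where $U$ is uniform in $[0,1)$. Index $i$ is selected with probability $r_i$, and the number selected differs from $\sum_ir_i$ by less than $1$.

\begin{lemma}\label{lem:packing}
Let $\lambda\ge1$ and $0<\bar q\le1/(2\lambda)$. Let $\ell_1,\dots,\ell_n$ be integers in $[\lambda/2,2\lambda]$, and let $q_1,\dots,q_n\in[0,\bar q]$ satisfy
\[
\sum_{i=1}^n\frac{q_i}{\ell_i}\ge1+7\bar q .
\]
Then there is a random set $Z\subseteq[n]$ with the following properties.
\begin{enumerate}
\item[(a)] $\Prb[i\in Z]=q_i$ for every $i$.
\item[(b)] $Z$ always contains a nonempty set $S$ with $\ell_i\le|S|$ for all $i\in S$.
\item[(c)] $|Z|\le2\lambda+n\bar q+1$ always.
\item[(d)] $\Var|Z|\le\frac{4\bar q}{\lambda}\sum_i(\ell_i-\mu)^2+3\lambda+8$ for every $\mu\in[\lambda/2,2\lambda]$.
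\end{enumerate}
\end{lemma}

\begin{proof}
Order the voters by nondecreasing $\ell_i$ and give voter $i$ a budget $q_i$. A voter is \emph{alive} while her remaining budget is positive. At time $\theta\ge0$, let $j(\theta)$ be the least $j\ge1$ such that the $j$th living voter $i$ has $\ell_i\le j$. The first $j(\theta)$ living voters form the group $S_\theta$, and each spends her budget at unit rate. The process ends at the first time $\Theta$ at which there is no such $j$. The group changes only when a budget runs out.

By the minimality of $j(\theta)$, the last member $i$ of $S_\theta$ has $\ell_i=j(\theta)$. In particular $j(\theta)\in[\lambda/2,2\lambda]$. Removing voters cannot decrease the value $\ell_i$ at any position of the list, so $j$ is nondecreasing. Hence a voter who joins the group stays until her budget runs out or the process ends. If $\theta\ge\bar q$, a member of $S_\theta$ was therefore alive but outside the group at time $\theta-\bar q$. Setting $j(\theta)=\lambda/2$ for $\theta<0$, we obtain
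\begin{equation}\label{eq:sandwich}
j(\theta-\bar q)\le\ell_i\le j(\theta)\qquad(0\le\theta<\Theta,\ i\in S_\theta).
\end{equation}

Weight voter $i$'s budget by $1/\ell_i$. By \eqref{eq:sandwich}, the total weighted spending is at most
\[
\int_0^\Theta\frac{j(\theta)}{j(\theta-\bar q)}\,d\theta
\le\Theta+\frac2\lambda\int_0^\Theta\big(j(\theta)-j(\theta-\bar q)\big)\,d\theta
\le\Theta+3\bar q .
\]
Fewer than $2\lambda$ voters are alive at time $\Theta$, so the weighted unspent budget is at most $4\bar q$. The hypothesis now gives $\Theta\ge1$.

Draw $\theta$ uniformly from $[0,1)$ and put $S=S_\theta$. Then $\sigma_i:=\Prb[i\in S]\le q_i$. Given $S$, form $Z$ by adding each $i\notin S$ with probability $r_i=(q_i-\sigma_i)/(1-\sigma_i)\le\bar q$, using systematic sampling. Properties (a)--(c) follow.

For (d), note that $\sum_{i\in S}r_i\le2\lambda\bar q\le1$. Thus $|Z|$ is within $2$ of $j(\theta)+\sum_{i=1}^nr_i$, and
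\[
\Var|Z|\le2\,\E(j(\theta)-\mu)^2+8 .
\]
In the positive part $((j(\theta)-\mu)^+)^2$, replacing $\theta$ by $\theta-\bar q$ lowers the expectation by at most $\bar q(3\lambda/2)^2\le9\lambda/8$. Applying the left inequality of \eqref{eq:sandwich} to this part and the right inequality to the negative part gives
\[
\E(j(\theta)-\mu)^2
\le\E\Big[\frac1{|S|}\sum_{i\in S}(\ell_i-\mu)^2\Big]+\frac{9\lambda}8
\le\frac{2\bar q}\lambda\sum_{i=1}^n(\ell_i-\mu)^2+\frac{9\lambda}8 .
\]
This proves (d).
\end{proof}

\subsection{Realizing every small proposal graph}

We need Freedman's inequality~\cite{Freedman} in the form given in \cite[Theorem~1.1]{Tropp}. Suppose that a martingale $(M_j)$ starts at $0$, its increments have absolute value at most $R$, and its conditional variances always sum to at most $\sigma^2$. Then, for $a>0$,
\begin{equation}\label{eq:freedman}
\Prb\Big[\max_j|M_j|\ge a\Big]\le2\exp\Big(-\frac{a^2/2}{\sigma^2+Ra/3}\Big).
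\end{equation}

\begin{theorem}\label{thm:realize}
There are absolute constants $\alpha>0$ and $k_0$ such that the following holds for $k\ge k_0$ and $k^{-1/2}\le\eps\le(\ln k)^{-8}$. Every proposal graph of length
\[
T\le\exp\Big(\frac{\alpha}{\eps\ln^6k}\Big)
\]
has a realization with $n=\lfloor k/(1+\eps)\rfloor$ voters.
\end{theorem}

\begin{proof}
Let $\kappa>0$ be a small absolute constant, and put
\[
\eta=\frac\kappa{\ln k},\qquad\lambda=\frac{\eta^2}\eps,\qquad\alpha=\kappa^7 .
\]
All constants in $O(\cdot)$ below are absolute and independent of $\kappa$. We take $k$ large in terms of $\kappa$. The hypotheses give
\begin{equation}\label{eq:params}
\lambda^2\le\eta^4k,\qquad
\eta^4\lambda\ge\kappa^6\ln^2k\ge1,\qquad
\ln T\le\kappa\eta^4\lambda,\qquad
\frac12\le1-\frac{2\eta^2}\lambda\le\frac nk\le1 .
\end{equation}
In particular, $\ln(20|V|)\le\eta^4\lambda$. For a function $\phi$ on the voters, write $\av(\phi)=\frac1n\sum_i\phi(i)$.

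\medskip\noindent\emph{Step 1: approval probabilities.}
Take $h$ and $w$ from Lemma~\ref{lem:heights}, and define
\[
\lambda_t=\lambda+\eta h_t=(1+O(\eta^2))\lambda,
\qquad
\bar\lambda_t=\frac1k\sum_{s\in P_t}\lambda_s .
\]
We choose the sets $Z_t$ in increasing order of $t\in V$. Let $x_t(i)$ be the indicator of $i\in Z_t$, and put $z_t(i)=x_t(i)-\lambda_t/k$. Conditional on the earlier sets, voter $i$ will belong to $Z_t$ with probability
\[
q_t(i)=\frac1k\Big(\lambda_t-\eta\sum_{s\in P_t}w_{st}z_s(i)\Big).
\]
For a source we obtain $Z_t$ by systematic sampling. For $t\in[T]$ we use Lemma~\ref{lem:packing} with $\ell_i=1+u_t(i)$ and $\bar q=2\lambda/k$. Step~3 verifies its hypotheses, and its part (b) then supplies the set $S_t$ required of a realization.

Let $\xi_t(i)=x_t(i)-q_t(i)$, and let $M$ be the strictly lower triangular matrix with entries $M_{ts}=w_{st}/k$. For each voter we have $z=\xi-\eta Mz$, so $z=(I+\eta M)^{-1}\xi$ on every initial segment of $V$. For $t\in[T]$, define the row vectors
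\[
a_t=\one_{P_t}(I+\eta M)^{-1},\qquad b_t=\eta\,(w_{st})_{s\in V}\,(I+\eta M)^{-1}.
\]
They are supported on $\{s:s<t\}$, and
\begin{equation}\label{eq:XY}
X_t(i):=u_t(i)-\bar\lambda_t=\sum_{s<t}a_{ts}\xi_s(i),\qquad
Y_t(i):=\lambda_t-kq_t(i)=\sum_{s<t}b_{ts}\xi_s(i).
\end{equation}

Call a row vector $y$ \emph{flat} if $\|y\|_\infty\le1$ and $\|y\|_1\le k$. The entries of $M$ lie in $[0,1/k]$ and its row sums are at most $1$, so $yM$ is flat whenever $y$ is. Both $\one_{P_t}$ and $(w_{st})_s$ are flat. Expand $(I+\eta M)^{-1}=I-\eta M+\eta^2M^2-\cdots$. It follows that every vector $y$ in
\[
\mathcal Y=\{a_t,\ b_t,\ a_t+b_t:\ t\in[T]\}
\]
satisfies $\|y\|_\infty\le3$ and $\sum_sy_s^2\le9k$. The inner product of two flat vectors has absolute value at most $k$, so the same expansion gives
\begin{equation}\label{eq:inner}
\frac{a_t\cdot(a_t+b_t)}k
=1-\frac{2\eta}k(\one_{P_t}M)\cdot\one_{P_t}+\frac\eta k\sum_{s\in P_t}w_{st}+O(\eta^2)
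=1+\eta\pi_t+O(\eta^2).
\end{equation}

\medskip\noindent\emph{Step 2: monitors.}
For $y\in\mathcal Y$, let $L^y_j(i)=\sum_{s\le j}y_s\xi_s(i)$. After choosing $Z_j$, we inspect the following \emph{monitors}, all of which start at zero:
\begin{align*}
\text{(M1)}\quad&L^y_j(i)/\lambda\quad\text{for each voter }i,\\
\text{(M2)}\quad&\av(L^y_j),\\
\text{(M3)}\quad&\frac1\lambda\Big(\av\big((L^y_j)^2\big)-\sum_{s\le j}y_s^2\,\av\big(q_s(1-q_s)\big)\Big).
\end{align*}
If any monitor exceeds $\eta^2$ in absolute value, we abort and freeze all monitors.

Suppose that we reach $t\in V$ without aborting. By (M1) and \eqref{eq:XY}, we have $|Y_s(i)|\le\eta^2\lambda$ for $1\le s\le t$. For a source, $q_s(i)=\lambda_s/k$. Hence
\begin{equation}\label{eq:q}
q_s(i)=(1+O(\eta^2))\frac\lambda k\qquad(s\le t).
\end{equation}
Since $\lambda/k\le\eta^2$, the same estimate holds for $q_s(i)(1-q_s(i))$. By (M3),
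\begin{equation}\label{eq:second}
\av\big((L^y_{t-1})^2\big)=\frac\lambda k\sum_{s<t}y_s^2+O(\eta^2\lambda)=O(\lambda)\qquad(y\in\mathcal Y).
\end{equation}

\medskip\noindent\emph{Step 3: the next violation exists.}
Suppose that we reach $t\in[T]$. Write $X=X_t$, $Y=Y_t$, and $\mu=1+\bar\lambda_t$, so that $\ell_i=\mu+X(i)$. By (M1), both $\mu$ and every $\ell_i$ are $(1+O(\eta^2))\lambda$. By (M2), $\av(X)$ and $\av(Y)$ are $O(\eta^2)$. The identity $2X(X+Y)=X^2+(X+Y)^2-Y^2$, together with \eqref{eq:second} and \eqref{eq:inner}, yields
\begin{equation}\label{eq:cross}
\av\big(X(X+Y)\big)=\lambda\big(1+\eta\pi_t+O(\eta^2)\big).
\end{equation}

By \eqref{eq:advantage}, we have $\lambda_t\ge\mu+D$, where $D=\eta(\gamma-\pi_t)-1$ and $|D|\le2$. Suppressing the argument $i$ of $X$ and $Y$,
\[
\frac{kq_t(i)}{\ell_i}\ge\frac{\mu+D-Y}{\mu+X}
=1+\frac1\mu\Big(D-X-Y+\frac{X(X+Y)-DX}{\mu+X}\Big).
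\]
We average the expression in parentheses over the voters. We have $1/(\mu+X)=(1+O(\eta^2))/\lambda$. By \eqref{eq:second} and Cauchy--Schwarz,
\[
\av|X(X+Y)|=O(\lambda),\qquad \av|DX|=O(\sqrt\lambda)=O(\eta^2\lambda).
\]
By \eqref{eq:cross}, the average is therefore
\[
D+1+\eta\pi_t+O(\eta^2)=\eta\gamma+O(\eta^2).
\]
Using the lower bound on $n/k$ in \eqref{eq:params}, we conclude that
\[
\sum_{i=1}^n\frac{q_t(i)}{\ell_i}\ge1+\frac{\eta\gamma-O(\eta^2)}\lambda .
\]
Now $\eta\gamma\ge\eta^2/(10\kappa)$, whereas $7\bar q=14\lambda/k\le14\eta^4/\lambda$. If $\kappa$ is small enough, the sum is thus at least $1+7\bar q$. We also have $\ell_i\in[\lambda/2,2\lambda]$, $0\le q_t(i)\le\bar q$, and $\bar q\le1/(2\lambda)$.

Lemma~\ref{lem:packing} therefore applies. Its parts (c) and (d), with $\av(X^2)=O(\lambda)$, give
\begin{equation}\label{eq:size}
|Z_t|=O(\lambda),\qquad\Var\big(|Z_t|\ \big|\ \text{earlier sets}\big)=O(\lambda).
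\end{equation}
These bounds also hold for sources.

\medskip\noindent\emph{Step 4: with positive probability we never abort.}
We claim that each monitor is a martingale whose increment at $t$ has
\begin{equation}\label{eq:increments}
\text{absolute value }O(1/\lambda)\qquad\text{and conditional variance }O\big(y_t^2/(k\lambda)\big).
\end{equation}
We use $\lambda^2\le k$ throughout. All expectations are conditional on the earlier sets.

For (M1), the increment is $y_t\xi_t(i)/\lambda$, and the claim follows from \eqref{eq:q}. For (M2), it is $y_t(|Z_t|-\E|Z_t|)/n$. By \eqref{eq:size}, this has absolute value $O(\lambda/k)$ and variance $O(y_t^2\lambda/k^2)$, as required.

For (M3), the identity $x_t^2=x_t$ gives $\xi_t^2-q_t(1-q_t)=(1-2q_t)\xi_t$. The increment therefore equals
\[
\frac{y_t}{\lambda n}\sum_{i=1}^n\phi(i)\xi_t(i),
\qquad\text{where }\phi(i)=2L^y_{t-1}(i)+y_t(1-2q_t(i)).
\]
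The function $\phi$ is determined by the earlier sets, so the increment has mean zero. We have $|\phi(i)|=O(\lambda)$ by (M1), and $\av(\phi^2)=O(\lambda)$ by \eqref{eq:second}. Since $\sum_i|\xi_t(i)|=O(\lambda)$, the increment is $O(\lambda/k)$. By Cauchy--Schwarz, \eqref{eq:size}, and \eqref{eq:q}, its variance is at most
\[
\frac{y_t^2}{\lambda^2n^2}\,\E\Big(\sum_{i\in Z_t}\phi(i)\Big)^2
\le\frac{y_t^2}{\lambda^2n^2}\cdot O(\lambda)\sum_{i=1}^nq_t(i)\phi(i)^2
=O\Big(\frac{y_t^2\lambda}{k^2}\Big).
\]
This proves \eqref{eq:increments}. We have not assumed independence between voters.

Since $\sum_ty_t^2\le9k$, the conditional variances of each monitor sum to $O(1/\lambda)$. By \eqref{eq:freedman}, a given monitor ever exceeds $\eta^2$ in absolute value with probability at most $2\exp(-c_0\eta^4\lambda)$, for an absolute constant $c_0>0$. There are at most $3T(n+2)$ monitors. If $\kappa\le c_0/2$, then by \eqref{eq:params} we abort with probability at most
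\[
6(k+2)\exp\Big(-\frac{c_0}2\kappa^6\ln^2k\Big)<1
\]
for large $k$. Any run that does not abort is a realization.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $\alpha$ and $k_0$ be as in Theorem~\ref{thm:realize}. If $k\ge k_0$, $k^{-1/2}\le\eps\le(\ln k)^{-8}$, and $0\le\eps'\le\eps$, then
\[
\Qc^{\eps'}(k;m)\ge\Big\lfloor\min\Big\{\frac m{k+1},\ \exp\Big(\frac\alpha{\eps\ln^6k}\Big)\Big\}\Big\rfloor .
\]
In particular, $\Qc^{\EJR}(k)\ge2^{\Omega(\sqrt k/\log^6k)}$, and this holds for elections with at most $k$ voters.
\end{theorem}

\begin{proof}
Let $T$ be the right side. Theorem~\ref{thm:realize} and Lemma~\ref{lem:reduction} give a fixed profile and $T$ responses that come from $\eps$-violations. These are also $\eps'$-violations. Extend the responses to a truthful oracle by answering all other histories truthfully. For the last assertion, take $\eps=k^{-1/2}$ and $\eps'=0$, and let $m$ be large.
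\end{proof}

An \emph{EJR violation} is a group of at least $\ell n/k$ voters who approve $\ell$ common candidates, while each approves fewer than $\ell$ winners~\cite{AzizEJR}. A candidate-only EJR oracle returns an omitted candidate that is approved throughout such a group.

\begin{corollary}
Deterministic candidate-only learning of EJR requires $2^{\Omega(\sqrt k/\log^6k)}$ rejections.
\end{corollary}

\begin{proof}
Use the same construction with $m=(2k+1)T$. At most $(k+1)T$ candidates are proposed or returned during the first $T$ rounds. From the remaining candidates, assign $k$ to each $c_t$ and give them the same supporters as $c_t$. No voter's utility for any $W_t$ changes, and each $S_t$ now has at least $k$ commonly approved candidates.
\end{proof}

\begin{corollary}
Let $k$ be large, and put $T=\lfloor\exp(\alpha\sqrt k/\ln^6k)\rfloor$, $n=\lfloor k/(1+k^{-1/2})\rfloor$, and $m=(k+1)T$. Suppose that a candidate-only EJR+ learner uses at most $r$ random bits and that $2^rR\le T$. Then some fixed profile and truthful oracle reject its first $R$ proposals with probability one. Hence $\mathrm{poly}(k)$ expected rejections require $r=\Omega(\sqrt k/\log^6k)$.
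\end{corollary}

\begin{proof}
Run the learner once with each of its $2^r$ seeds, for $R$ proposals each. Whenever a committee recurs, reuse its earlier response instead of querying again. This is a deterministic procedure with at most $T$ queries, so all of them can be rejected under one profile. The recorded responses depend only on the committee. They therefore extend to a single truthful oracle that defeats every seed.
\end{proof}

\section{Recovered Progress}

The lower bound uses many candidates and violations that barely meet the quota. We now show that it needs both.

\subsection{Few candidates}

For a ballot $B\subseteq C$, a committee $W$, and $c\notin W$, define
\[
f_B(W,c)=\sum_{d\in W}\big(H_{|B\cap(W-d+c)|}-H_{|B\cap W|}\big).
\]
With $u=|B\cap W|$, this equals $(k-u)/(u+1)$ if $c\in B$, and it is $0$ or $-1$ otherwise. Thus $f_B\in[-1,k]$. Connor's average-swap lemma~\cite[Section~4]{Connor} states that, if $c$ is the candidate of an EJR+ violation of $W$, then
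\begin{equation}\label{eq:avgswap}
\frac1n\sum_{i\in N}f_{A_i}(W,c)\ge\frac1k .
\end{equation}

\begin{algorithmblock}{Ballot Reweighting}
Give each possible ballot $B\subseteq C$ the weight $\omega_B=1$, and put $\theta=1/(2k(k+1))$. Propose a committee $W$ that maximizes $\sum_B\omega_BH_{|B\cap W|}$. If $c$ is returned, multiply each $\omega_B$ by $1+\theta f_B(W,c)$ and repeat.
\end{algorithmblock}

This learner is not computationally efficient. Only its rejections are counted.

\begin{theorem}\label{thm:few}
For all $m\ge k$, $\Qc^0(k;m)\le3k^2(k+1)m$.
\end{theorem}

\begin{proof}
The optimality of $W$ gives $\sum_B\omega_Bf_B(W,c)\le0$. Hence the total weight never exceeds its initial value $2^m$, and $\frac1n\sum_i\ln\omega_{A_i}\le m\ln2$ at all times.

We have $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, and $f^2\le(k-1)f+k$ for $f\in[-1,k]$. By \eqref{eq:avgswap}, each rejection therefore increases $\frac1n\sum_i\ln\omega_{A_i}$ by at least
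\[
\frac{\theta-\theta^2(k-1)}k-\theta^2k\ \ge\ \frac\theta k-\theta^2(k+1)=\frac1{4k^2(k+1)} .
\]
This quantity starts at zero, and $4\ln2<3$.
\end{proof}

\subsection{Approximate proportionality}

Slack in the quota allows the learner to delete many winners at once, and thus to branch less often than in Connor's exhaustive search. Let $k\ge2$ and $0<\eps\le1$, and put $b=\lceil\eps k/(4H_k)\rceil$.

For a committee $W$, consider a uniformly random $b$-subset. It contains each element with probability $b/k$ and each pair with probability $b(b-1)/(k(k-1))$. By Carath\'eodory's theorem, some distribution with these same probabilities is supported on a family $\mathcal F(W)$ of at most $k+\binom k2+1\le k^2$ subsets of size $b$.

\begin{algorithmblock}{Batch Branching}
Grow a tree of committees in breadth-first order from an arbitrary root. A node $W$ has one child for each $D\in\mathcal F(W)$, obtained as follows. Start with $K=W\setminus D$. While $|K|<k$, propose any committee containing $K$ and add the returned candidate to $K$. The child is the final set $K$. Stop at the first acceptance.
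\end{algorithmblock}

\begin{theorem}\label{thm:batch}
For $k\ge2$ and $0<\eps\le1$, $\Qc^\eps(k)\le2^{O(\eps^{-2}\log^3k)}$.
\end{theorem}

\begin{proof}
Consider a voter who approves $u\ge1$ members of $W$, of which $J$ lie in $D$. The deletion lowers her PAV score by
\[
H_u-H_{u-J}=\frac Ju+\sum_{j=1}^{J-1}\frac j{u(u-j)} .
\]
The last sum vanishes if $J\le1$. Otherwise it is at most $H_k\frac{J(J-1)}{u(u-1)}$, since $j\le J-1$ and $\sum_{j=1}^{J-1}\frac1{u-j}\le\frac{J-1}{u-1}H_{u-1}$. Under the distribution on $\mathcal F(W)$, her expected loss is thus at most
\[
\frac bk\Big(1+H_k\frac{b-1}{k-1}\Big)\le\frac bk\Big(1+\frac\eps2\Big).
\]
Some $D\in\mathcal F(W)$ therefore lowers $\Phi$ by at most $(1+\eps/2)bn/k$.

Each candidate added to $K$ comes from an $\eps$-violation $(\ell,c,S)$ of a superset of $K$. It raises $\Phi(K)$ by at least $|S|/\ell\ge(1+\eps)n/k$. If no proposal is accepted, every node consequently has a child whose score is larger by at least
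\[
\frac{\eps bn}{2k}\ge\frac{\eps^2n}{8H_k}.
\]
Scores lie in $[0,nH_k]$, so an acceptance occurs before depth $\lfloor8H_k^2/\eps^2\rfloor+1$ is completed. Each node has at most $k^2$ children, and each child costs at most $k$ rejections.
\end{proof}

\begin{corollary}
Let $\eps=\eps(k)\in(0,1]$. Then $\Qc^\eps(k)\le2^{(\log k)^{O(1)}}$ if and only if $1/\eps\le(\log k)^{O(1)}$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:batch}. For necessity, fix $a\ge0$. For every large $k$ with $\eps(k)\le(\ln k)^{-a-8}$, Theorem~\ref{thm:lower} gives $\ln\Qc^\eps(k)=\Omega((\ln k)^{a+2})$. If $1/\eps$ is not polylogarithmic, there are infinitely many such $k$ for every $a$.
\end{proof}

\section{Discussion}

Witness groups and randomness each reduce the cost of learning EJR+ from $2^{k^{\Theta(1)}}$ to polynomial, and no deterministic use of the returned candidates can replace them. A protocol that keeps objections anonymous can thus be efficient in the worst case only if it randomizes or weakens its guarantee.

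We have not determined the exponent: $\log\Qc^{\EJR}(k)$ lies between $k^{1/2-o(1)}$ and $k^{2+o(1)}$. Our bound is asymptotic, and we have not optimized its constants or logarithmic factors. The construction stops near $\sqrt k$ because its relative advantage is of order at most $1/\lambda$, while forming witness groups loses order $\lambda/k$. It also remains open whether polynomially many rejections suffice for a fixed $\eps>0$, or when the oracle reveals the level $\ell$ along with the candidate. We expect that the limit at $\sqrt k$ belongs to the construction rather than to the problem.

\begin{conjecture}
$\Qc^{\EJR}(k)\ge2^{\Omega(k)}$.
\end{conjecture}

\end{document}
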